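\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz-cd,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{main}{Theorem}
\newtheorem{teo}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{situation}[equation]{Situation}
\DeclareMathOperator{\DT}{DT}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\supp}{supp}
\newcommand{\exc}{\mathrm{exc}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
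\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}

\begin{document}
\title{A Short Proof of the Donaldson-Thomas Flop Formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the flop formula of Calabrese and Toda for the Behrend-weighted Donaldson-Thomas invariants of projective Calabi-Yau threefolds. The argument takes place in the Hall algebra of ordinary coherent sheaves. It needs neither Joyce's no-poles theorem nor the DT/PT correspondence: a recursion replaces the first, and Koll\'ar's local description of a flop replaces the second.
\end{abstract}
\maketitle
\tableofcontents

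\section*{Introduction}
How do the Donaldson-Thomas (DT) invariants of a Calabi-Yau threefold change under a birational map? The basic case is that of a flop
\[
\begin{tikzcd}
Y \ar[dr,"f"'] && Y^+ \ar[dl,"f^+"]\\
& X &
\end{tikzcd}
\]
and there the answer is a product formula.

To state it, let $\Hilb_Y(\beta,n)$ be the Hilbert scheme of subschemes $Z\subset Y$ of dimension at most one with $[Z]=\beta\in N_1(Y)$ and $\chi(\cO_Z)=n$. Let $\DT_Y(\beta,n)$ be its Euler characteristic, weighted by its Behrend function \cite{behrend}. Put
\[
\DT(Y)=\sum_{\beta,n}\DT_Y(\beta,n)q^{(\beta,n)},
\]
\[
\DT_\exc(Y)=\sum_{\substack{\beta,n\\ f_*\beta=0}}\DT_Y(\beta,n)q^{(\beta,n)},\qquad
\DT^\vee_\exc(Y)=\sum_{\substack{\beta,n\\ f_*\beta=0}}\DT_Y(-\beta,n)q^{(\beta,n)}.
\]
Strict transform identifies the divisors on $Y$ with those on $Y^+$, and curve classes are identified dually.

\begin{main}
Let $Y$ and $Y^+$ be smooth projective Calabi-Yau threefolds related by a flop, as in Situation \ref{situation}. Then
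\begin{equation}\label{star}\tag{$\star$}
\DT^\vee_\exc(Y)\cdot\DT(Y)=\DT^\vee_\exc(Y^+)\cdot\DT(Y^+),
\end{equation}
and every coefficient of either product is a finite sum.
\end{main}

This is the main theorem of Calabrese's paper \cite{cal}. No condition is imposed on the normal bundles of the flopping curves or on the relative Picard number. Our proof shares two foundations with his: Bridgeland's derived equivalence (Theorem \ref{equivalence}) and the integration map on the Hall algebra of coherent sheaves (Theorem \ref{integration}). From these we reach \eqref{star} in three steps.

First, we count perverse subobjects of $\cO_Y$ instead of perverse quotients. The subobjects are sheaves. Their moduli stack is conjugate, in the Hall algebra of $\Coh(Y)$, to the stack of ideal sheaves. The conjugating element $g$ is the stack of a category of sheaves on the flopping curves.

Second, we show that after integration this conjugation is multiplication by a fixed series $W$ in the exceptional variables. The obstacle is that $g$ has poles at $\LL=1$, where $\LL$ is the class of the affine line. The usual remedy is Joyce's no-poles theorem \cite[Theorem 8.7]{joyce}. We observe instead that a conjugate $y=g*x*g^{-1}$ satisfies a difference equation
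\[
\sigma(y)=h*y*h^{-1},
\]
where $\sigma$ rescales by powers of $\LL$ and $h$ has no poles. Solving this one term at a time gives all that is needed.

Third, we avoid computing $W$. Its existence already shows that $\DT(Y)/\DT_\exc(Y)$ is unchanged by the flop. What remains is the equality $\DT_\exc(Y^+)=\DT^\vee_\exc(Y)$, and this holds because the two exceptional loci have isomorphic formal neighbourhoods.

Flops of $(-1,-1)$-curves were treated by Hu and Li \cite{huli}, and flops of disjoint $(-2)$-curves by Ke \cite{ke}. Toda \cite{toda} obtained the formula by wall-crossing for weak stability conditions on the derived category. With Behrend weights his argument needs a local description of the stack of complexes, supplied later in \cite{toda-hall}. Calabrese \cite{cal} constructs a Hall algebra of perverse coherent sheaves. He then uses duality, stable pairs, the DT/PT correspondence, the computation of the degree zero invariants and Batyrev's theorem. Both general proofs rest on the no-poles theorem. None of these tools is used below.

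Several of our ideas have earlier sources. Bridgeland \cite{flops} noticed that perverse ideal sheaves are sheaves, and wall-crossing rank one objects by torsion pairs is Toda's method in \cite{toda-hall}. Lemma \ref{framing} is a version of an identity of Engel and Reineke \cite{er}, in the form used in \cite{curves,bs,scattering}, with the framing of Joyce and Song \cite{js}. The closest precedent we know for Proposition \ref{conjugation} is Reineke's paper \cite{reineke}, where framed quiver moduli describe a conjugation in a quantum torus. Here that idea is carried out inside the Hall algebra. The isomorphism of formal neighbourhoods is Koll\'ar's \cite{kollar}. The equality of exceptional series that we draw from it was derived by wall-crossing in \cite{toda}.

\subsubsection*{Outline} Section 1 contains the geometry, Section 2 states what we use about Hall algebras, and Section 3 proves the theorem. We are concerned only with flops, and do not revisit the further results of \cite{cal} on contractions of a divisor to a curve.

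\subsubsection*{Conventions} We work over $\C$, and sheaves are coherent. The topological Euler characteristic is written $e$, and $\chi(-,-)$ is the Euler form. The Behrend function of a scheme or stack $M$ is $\nu_M$. If $\pi\colon M'\to M$ is smooth of relative dimension $d$, then $\nu_{M'}=(-1)^d\pi^*\nu_M$.

\section{Flops}
The following hypotheses, which are those of the flop formula in \cite{cal}, are in force throughout.

\begin{situation}\label{situation}
The variety $Y$ is a smooth projective threefold with $\omega_Y\cong\cO_Y$ and $H^1(Y,\cO_Y)=0$. The morphism $f\colon Y\to X$ is birational, has fibres of dimension at most one and satisfies $Rf_*\cO_Y=\cO_X$. The variety $X$ is projective and Gorenstein with finitely many singular points. Finally, $f^+\colon Y^+\to X$ is the flop of $f$.
\end{situation}

The pair $(Y^+,f^+)$ satisfies the same hypotheses \cite{kollar,flops}, and we mark objects attached to it by a superscript $+$. The smooth locus $U\subset X$ is open in both $Y$ and $Y^+$, with complement a curve, so $\Pic Y=\Pic U=\Pic Y^+$. That $f^+$ is the flop means that there is an $f$-ample $M\in\Pic U$ for which $M^{-1}$ is $f^+$-ample.

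We regard curve classes on either side as functionals on $\Pic U$, so that all series are indexed by
\[
N=\Hom(\Pic U,\Z)\oplus\Z .
\]
This is the identification of variables in \eqref{star}. Fix a very ample $\cO_Y(1)$ and write $\deg\beta=\cO_Y(1)\cdot\beta$. Fix also a very ample line bundle $A$ on $X$. Let $\cE$ be the monoid generated by the classes of the finitely many curves contracted by $f$. For an effective class $\beta$, the conditions $f_*\beta=0$, $A\cdot\beta=0$ and $\beta\in\cE$ are equivalent.

\subsection{The Exceptional Series}
Since $R^1f_*$ is right exact, $R^1f_*\cO_Z=0$ for every closed subscheme $Z\subset Y$. In particular
\begin{equation}\label{chi}
\chi(\cO_Z)=h^0(\cO_Z)\quad\text{whenever $f(Z)$ is finite.}
\end{equation}

\begin{prop}\label{mirror}
We have $\cE^+=-\cE$ and $\DT_\exc(Y^+)=\DT^\vee_\exc(Y)$.
\end{prop}
\begin{proof}
We first recall Koll\'ar's construction \cite[Theorem 2.4]{kollar}. Let $R$ be the product of the completed local rings of $X$ at its singular points. As $X$ has a small resolution, these points are Gorenstein and terminal, hence hypersurface double points \cite[Corollary 5.38]{km}. So each factor of $R$ has the form
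\[
\C[[t,u,v,w]]/(t^2-\varphi(u,v,w)).
\]
Let $\iota$ be the involution $t\mapsto -t$. For a Weil divisor $D$ on $\Spec R$, the divisor $D+\iota^*D$ is pulled back from the regular quotient, and is therefore principal. Thus $\iota$ acts by inversion on $\Pic V$, where $V$ is $\Spec R$ with its closed points removed.

Let $\hat Y$ and $\hat Y^+$ be the base changes of $Y$ and $Y^+$ to $\Spec R$. They are normal and contain $V$ with complement of codimension two, so
\[
\hat Y=\Proj\bigoplus_{k\ge0}H^0(V,M^k),\qquad \hat Y^+=\Proj\bigoplus_{k\ge0}H^0(V,M^{-k}).
\]
Hence $\iota$ extends to an isomorphism $\theta\colon\hat Y\to\hat Y^+$. For every $D\in\Pic U$ we have $\theta^*D\cong D^{-1}$, because this is true on $V$.

Let $\mathfrak m$ be the ideal of the reduced singular locus of $X$, and let $Y_k\subset Y$ be the subscheme cut out by $\mathfrak m^k$. Then $\theta$ restricts to isomorphisms $Y_k\cong Y_k^+$, which negate curve classes. This gives $\cE^+=-\cE$.

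Now let $\beta\in\cE$ and $Z\in\Hilb_Y(\beta,n)$. There is a unique splitting $Z=Z_0\sqcup Z_1$ with $Z_0\subset U$ finite and $Z_1$ supported on $Y\setminus U$. By \eqref{chi} the module $H^0(\cO_{Z_1})$ has length at most $n$. It is therefore killed by $\mathfrak m^n$, so $Z_1\subset Y_n$. The same applies on $Y^+$. Sending $(Z_0,Z_1)$ to $Z_0\sqcup Z_1$ and to $Z_0\sqcup\theta(Z_1)$ thus defines bijective morphisms
\[
\Hilb_Y(\beta,n)\longleftarrow\coprod_{j=0}^n\Hilb^j(U)\times\Hilb_{Y_n}(\beta,n-j)\longrightarrow\Hilb_{Y^+}(-\beta,n).
\]
A deformation of $Z$ over an Artin local $\C$-algebra splits in the same way, and its second part lies in some $Y_k$. So $\theta$ identifies the deformation functors of corresponding points of the two outer schemes, and hence their completed local rings. Corresponding points then have a common \'etale neighbourhood \cite[Corollary 2.6]{artin}, so the Behrend functions agree at them. Bijective morphisms preserve Euler characteristics of constructible sets, and we get $\DT_Y(\beta,n)=\DT_{Y^+}(-\beta,n)$.
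\end{proof}

\subsection{Laurent Series}
Call a subset of $N$ \emph{small} if $A\cdot\beta\ge0$ on it and if, for all $a$ and $b$, it has only finitely many elements $(\beta,n)$ with $A\cdot\beta\le a$ and $n\le b$. On a small set, a bound on $A\cdot\beta$ forces a lower bound on $n$. It follows that a sum of two small sets is small, and that each of its elements arises as a sum in finitely many ways. So the series with rational coefficients and small support form a ring $\Lambda$. This ring is the same for $Y$ and $Y^+$.

\begin{lem}\label{small}
The set $S=\{(\beta,n)\mid\Hilb_Y(\beta,n)\neq\emptyset\}$ is small. Hence $\DT(Y)\in\Lambda$, and $\DT_\exc(Y)$ is a unit of $\Lambda$.
\end{lem}
\begin{proof}
Let $Z$ have class $(\beta,n)$ with $A\cdot\beta\le a$ and $n\le b$, and let $Z'\subset X$ be its scheme-theoretic image. The inclusion $\cO_{Z'}\subset f_*\cO_Z=Rf_*\cO_Z$ has cokernel of finite length. So the Hilbert polynomial of $Z'$ is $(A\cdot\beta)k+n'$ with $n'\le n$. For subschemes of projective space of dimension at most one and bounded leading coefficient $A\cdot\beta$, the constant term $n'$ is bounded below \cite[Corollary 5.7]{hartshorne}. Hence $n$ and $n'$ take finitely many values, and $Z'$ moves in a family of finite type.

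The schemes $f^{-1}(Z')$ then also move in a family of finite type. They have dimension at most one and contain $Z$, so $\deg\beta$ is bounded. There are only finitely many effective classes of bounded degree \cite[Corollary 1.19]{km}, so $S$ is small.

By \eqref{chi}, every term of $1-\DT_\exc(Y)$ has $n>0$. The geometric series therefore inverts $\DT_\exc(Y)$ in $\Lambda$.
\end{proof}

\subsection{Perverse Ideal Sheaves}
Let $\cC$ be the category of sheaves $C$ on $Y$ with $Rf_*C=0$. There are two torsion pairs on $\Coh(Y)$ \cite[Section 3.1]{vdb}:
\begin{align*}
{}^{-1}\cT&=\{T\mid R^1f_*T=0,\ \Hom(T,\cC)=0\}, & {}^{-1}\cF&=\{F\mid f_*F=0\},\\
{}^{0}\cT&=\{T\mid R^1f_*T=0\}, & {}^{0}\cF&=\{F\mid f_*F=0,\ \Hom(\cC,F)=0\}.
\end{align*}
The category ${}^p\Per(Y/X)$ consists of the complexes $G$ with $H^{-1}(G)\in{}^p\cF$, $H^0(G)\in{}^p\cT$ and no other cohomology. We quote the following from \cite[Section 4]{flops}, with the perversities indexed as in \cite[Theorem C]{vdb}.

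\begin{teo}[Bridgeland]\label{equivalence}
There is a Fourier-Mukai equivalence $\Phi\colon D^b(Y^+)\to D^b(Y)$ which satisfies $Rf_*\circ\Phi\cong Rf^+_*$ and takes ${}^0\Per(Y^+/X)$ onto ${}^{-1}\Per(Y/X)$.
\end{teo}

We drop $p$ from the notation. Statements about $Y$ alone are proved for both perversities. When comparing the two sides we use $p=-1$ on $Y$ and $p=0$ on $Y^+$.

Note that $\cO_Y$ and all its quotients lie in $\cT$, and that $\cF$ is closed under subsheaves and extensions. A sheaf in $\cF$ is supported on $Y\setminus U$ and has no sections, so it is zero or pure of dimension one.

\begin{defn}
Let $\cB$ be the collection of rank one sheaves with trivial determinant whose torsion subsheaf, in the usual sense, lies in $\cF$. Let $\cI\subset\cB$ consist of the torsion-free ones, that is, of the ideal sheaves of subschemes of dimension at most one. Let $\cP=\cB\cap\cT$. We call the members of $\cP$ \emph{perverse ideal sheaves}.
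\end{defn}

For collections of sheaves, write $\cB_3=\cB_1\star\cB_2$ if two things hold: every sheaf having a subsheaf in $\cB_1$ with quotient in $\cB_2$ lies in $\cB_3$, and every member of $\cB_3$ has exactly one such subsheaf.

\begin{lem}\label{twoways}
We have $\cF\star\cI=\cB=\cP\star\cF$.
\end{lem}
\begin{proof}
Sheaves in $\cF$ have rank zero and trivial determinant, so the first equality is the definition of $\cB$. For the second, take an exact sequence $0\to E'\to E\to F\to0$ with $F\in\cF$. The torsion of $E'$ is contained in that of $E$, with quotient a subsheaf of $F$. Hence $E\in\cB$ if and only if $E'\in\cB$. Now apply the torsion pair $(\cT,\cF)$.
\end{proof}

For $E$ in $\cB$ or $\cF$ put $\cl(E)=-(\ch_2E,\ch_3E)\in N$. Together with the rank, this determines the numerical class of $E$. We have
\[
\cl(I_Z)=([Z],\chi(\cO_Z))\in S,\qquad \cl(F)=(-\delta,h^1(F))\quad\text{for }F\in\cF,
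\]
where $\delta\in\cE$, and $\deg\delta>0$ unless $F=0$. Let $\Gamma$ be the monoid $\cl(\cF)$. For $\alpha\in\Gamma$ we write $\alpha=(-\delta_\alpha,n_\alpha)$.

An element of $\Gamma$ is a sum of two elements of $\Gamma$ in finitely many ways. If $S'$ is small, then an element of $N$ has finitely many expressions $s+\alpha$ with $s\in S'$ and $\alpha\in\Gamma$, because $A\cdot\delta_\alpha=0$ and $n_\alpha\ge0$. Thus the series supported on a set of the form $S'+\Gamma$ form a ring $\Lambda_\Gamma\supset\Lambda$. By Lemma \ref{twoways}, $\cl(\cB)\subset S+\Gamma$.

\subsection{Moduli}
Let $\fM$ be the stack of coherent sheaves on $Y$. We begin with a standard fact (compare \cite[Theorem 2.7]{pt}).

\begin{lem}\label{ideals}
The sheaves in $\cI$ form an open substack of $\fM$, over which $\coprod\Hilb_Y(\beta,n)$ is a $\mathbb G_m$-torsor via $Z\mapsto I_Z$. In particular $\nu_{\Hilb}(Z)=-\nu_\fM(I_Z)$.
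\end{lem}
\begin{proof}
Being torsion-free is open. So is having trivial determinant, as $H^1(\cO_Y)=0$, and for a flat family $J$ in $\cI$ the line bundle $\det J$ comes from the base. The canonical isomorphism $J\cong\det J$, defined away from a set of fibrewise codimension at least two, extends to a map $J\to\det J$. This map is injective on fibres, so its cokernel is flat. Hence a flat family of subschemes is the same as a family $J$ with a trivialisation of $\det J$.
\end{proof}

\begin{lem}\label{vanishing}
If $F\in\cF$ and $m\ge h^1(F)$, then $H^1(F(m))=0$.
\end{lem}
\begin{proof}
This is Mumford's regularity argument. Choose $D\in|\cO_Y(1)|$ containing no component of $\supp F$. By purity we have exact sequences
\[
0\to F(k)\to F(k+1)\to F(k+1)|_D\to0
\]
whose last term has finite length. So $h^1(F(k+1))\le h^1(F(k))$, with equality exactly when the last map is surjective on sections. That surjectivity persists for larger $k$, as one sees by multiplying by a section of $\cO_Y(1)$ with no zero on $D\cap\supp F$. By Serre vanishing, $h^1(F(k))$ must therefore decrease strictly until it is zero.
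\end{proof}

Call a collection of sheaves \emph{constructible} if its members of each numerical class form a constructible subset of a finite type open substack of $\fM$. The stack of short exact sequences is of finite type over $\fM\times\fM$, via the outer terms \cite[Lemma 4.2]{hall}. So, by Chevalley's theorem, if the outer terms range over constructible collections with finitely many classes, then the middle terms form a constructible collection.

\begin{lem}\label{constructible}
The collections $\cF$, $\cB$ and $\cP$ are constructible.
\end{lem}
\begin{proof}
By Lemma \ref{vanishing}, the members of $\cF$ of class $\alpha$ are $(n_\alpha+1)$-regular, so they form a bounded family. Among sheaves of their numerical class, ${}^{-1}\cF$ is cut out by the open condition $H^0(F)=0$.

The category $\cC$ consists of the members of ${}^{-1}\cF$ with $\chi=0$. The image of a map from $\cC$ to ${}^{-1}\cF$ lies in $\cC$, and its cokernel lies in ${}^{-1}\cF$. So ${}^0\cF$ is obtained from ${}^{-1}\cF$ by removing the sheaves having a non-zero subsheaf in $\cC$ with quotient in ${}^{-1}\cF$.

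Next, $\cB=\cF\star\cI$. Finally, $\cP$ is obtained from $\cB$ by removing the sheaves having a subsheaf in $\cB$ with non-zero quotient in $\cF$. In all three cases, fixing the class of the middle term leaves finitely many classes for the outer terms.
\end{proof}

\begin{prop}\label{transport}
The functor $\Phi$ induces an isomorphism between open substacks $\fU^+\subset\fM^+$ and $\fU\subset\fM$. These contain $\cP^+$ and $\cP$, and the isomorphism takes $\cP^+$ onto $\cP$, preserving $\cl$.
\end{prop}
\begin{proof}
Let $\fU^+$ be the locus of sheaves sent to sheaves by $\Phi$, and define $\fU$ in the same way using $\Phi^{-1}$. Fourier-Mukai transforms commute with base change. Moreover, a family of complexes whose derived fibre at a point is a sheaf is a flat family of sheaves near that point (see \cite[Lemma 4.3]{fm} and its proof). So the two loci are open and $\Phi$ identifies them.

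The isomorphism $Rf_*\Phi\cong Rf^+_*$ shows that $(\Phi G)|_U\cong G|_U$ for all $G$. It also gives
\[
\Hom(\cO_Y,\Phi G)\cong\Hom(\cO_{Y^+},G)\cong\Hom(\Phi\cO_{Y^+},\Phi G)
\]
naturally in $G$, whence $\Phi\cO_{Y^+}\cong\cO_Y$.

We claim that $\cP$ consists exactly of the $J\in\Per(Y/X)$ admitting a map $J\to\cO_Y$ whose cone $G$ lies in $\Per(Y/X)$ and has $\dim\supp G\le1$. For $J\in\cP$, take the composite $J\to J/\mathrm{torsion}\subset\cO_Y$, whose kernel lies in $\cF$ and whose cokernel lies in $\cT$. Conversely, given such a map, the long exact sequence shows that $J$ is a sheaf, so $J\in\cT$. It also gives
\[
0\to H^{-1}(G)\to J\to\cO_Y\to H^0(G)\to0,
\]
so $J\in\cB$. This proves the claim. The condition on the support can be tested on $U$, and so $\Phi(\cP^+)=\cP$.

Finally, $\cl(J)=(\ch_2G,\ch_3G)$. Let $G^+$ be the cone attached to a member of $\cP^+$, let $G=\Phi G^+$, and let $D$ be a line bundle on $Y^+$. Restricting to $U$ shows that $\Phi D$ has rank one and determinant $D$. By Riemann-Roch,
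\[
\ch_3G^+-D\cdot\ch_2G^+=\chi(D,G^+)=\chi(\Phi D,G)=\ch_3G-D\cdot\ch_2G.
\]
As $D$ is arbitrary, $\cl$ is preserved.
\end{proof}

\section{Hall Algebras}
We need only the Hall algebra of $\Coh(Y)$, for which our reference is \cite{hall}.

\subsection{The Product}
The Hall algebra $\mathrm H=K(\mathrm{St}/\fM)$ is spanned by classes $[V\to\fM]$, where $V$ is a stack of finite type with affine stabilisers. These classes are additive over stratifications and unchanged by morphisms inducing an equivalence on $\C$-points. A Zariski locally trivial fibration multiplies the class of its base by that of its fibre. The group $\mathrm H$ is a module over $K(\mathrm{St}/\C)$, a ring in which $\LL=[\mathbb A^1]$ and all $\LL^k-1$ with $k\ge1$ are invertible.

The product $[V_1\to\fM]*[V_2\to\fM]$ is the stack of short exact sequences with subsheaf from $V_1$ and quotient from $V_2$, mapping to $\fM$ by the middle term. It is associative and graded by numerical class, and its unit is the class of the zero sheaf.

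By stratifying, a constructible collection $\mathcal G$ defines an element of $\mathrm H$ in each numerical class. We write $1_{\mathcal G}$ for the formal sum of these. Formal sums of rank zero elements indexed by $\Gamma$ form a ring, and formal sums of rank one elements indexed by $S+\Gamma$ form a bimodule over it. All infinite sums in $\mathrm H$ below are of these two kinds.

\subsection{Integration}
Let $K\subset K(\mathrm{St}/\C)$ be the subring generated by the classes of varieties and by the inverses of $\LL$ and of all $[\PP^k]$. The Euler characteristic extends to a homomorphism $e\colon K\to\Q$. An element of $\mathrm H$ is \emph{regular} if it is a $K$-linear combination of classes $[V\to\fM]$ with $V$ a variety. A formal sum is regular if all its terms are.

\begin{teo}[Joyce-Song, Bridgeland]\label{integration}
If $x$ and $y$ are regular, then so are $x*y$ and
\[
\{x,y\}=\frac{x*y-y*x}{\LL-1}.
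\]
There is an additive map $\int$ from regular elements to $\Q$ such that $\int c\,[V\xrightarrow{\rho}\fM]=e(c)\,e(V,\rho^*\nu_\fM)$ for $c\in K$ and $V$ a variety. If $x$ and $y$ are regular of numerical classes $v$ and $w$, then
\[
\int x*y=(-1)^{\chi(v,w)}\int x\int y,\qquad
\int\{x,y\}=(-1)^{\chi(v,w)}\chi(v,w)\int x\int y .
\]
\end{teo}

This is \cite[Theorems 5.1 and 5.2]{hall}, applied with the Behrend function identities \cite[Theorem 5.11]{js}. Its proof does not involve the no-poles theorem. We have additionally inverted the central elements $[\PP^k]$, which is harmless as $e(\PP^k)=k+1$ is invertible in $\Q$.

\section{Identities}
\subsection{A First Identity}
Put $g=1_\cF$. Its constant term is $1$, so it is invertible. By Lemma \ref{twoways}, the stacks defining $g*1_\cI$ and $1_\cP*g$ both map to $\cB$ by an equivalence on $\C$-points. The two products are therefore equal, and
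\begin{equation}\label{first}
1_\cP=g*1_\cI*g^{-1}.
\end{equation}
We cannot integrate the factors separately, since $g$ is not regular. Our route is to compare $g$ with a rescaled copy of itself. The ratio of the two is regular, and this is enough to control the conjugation.

\subsection{Framed Sheaves}
Fix an integer $m>0$ and discard all terms indexed by an $\alpha\in\Gamma$ with $n_\alpha\ge m$. This is compatible with products, because $n_\alpha$ is additive and non-negative. Put
\[
d(\alpha)=m\deg\delta_\alpha-n_\alpha ,
\]
which is positive on all the remaining non-zero $\alpha$. Let $\sigma$ be the operator multiplying the term indexed by $\alpha$ by $\LL^{d(\alpha)}$. As $d$ is additive, $\sigma$ respects products.

\begin{lem}\label{framing}
After this truncation, $\sigma(g)=h*g$ for a regular element $h=\sum_{\alpha}h_\alpha$ with $h_0=1$.
\end{lem}
\begin{proof}
If $F\in\cF$ has class $\alpha$ with $n_\alpha<m$, then $H^1(F(m))=0$ by Lemma \ref{vanishing}, and so $h^0(F(m))=d(\alpha)$. Hence, over each stratum of $\cF$, the pairs $(F,s)$ with $s\colon\cO_Y(-m)\to F$ form a vector bundle of rank $d(\alpha)$. The stack of all pairs thus has class $\sigma(g)$.

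Call a pair \emph{stable} if $\coker s\in\cT$. A pair is unstable exactly when $s$ factors through a subsheaf with non-zero quotient in $\cF$, so stability is a constructible condition. Let $h$ be the class of the stable pairs. If $\psi$ is an automorphism of a stable pair, then $\psi-1$ factors through a map $\coker s\to F$, and so vanishes. The strata of stable pairs are therefore algebraic spaces. These can be stratified by varieties, so $h$ is regular.

Given any pair $(F,s)$, apply the torsion pair to $\coker s$. We find a unique $F'\subset F$ containing the image of $s$ such that $(F',s)$ is stable and $F/F'\in\cF$. Conversely, a stable pair $(F',s)$ and an inclusion $F'\subset F$ with quotient in $\cF$ give a pair $(F,s)$. This is an equivalence on $\C$-points from the stack defining $h*g$ to the stack of all pairs.
\end{proof}

\subsection{Conjugation}
\begin{prop}\label{conjugation}
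There are rational numbers $W_\alpha$, indexed by $\alpha\in\Gamma$ and with $W_0=1$, having the following property. Let $x$ be a regular element whose numerical class is that of an ideal sheaf with $\cl=v$. Write
\[
y=g*x*g^{-1}=\sum_{\alpha\in\Gamma}y_\alpha ,
\]
with $y_\alpha$ of class $v+\alpha$. Then every $y_\alpha$ is regular, and $\int y_\alpha=W_\alpha\int x$.
\end{prop}
\begin{proof}
We use induction on $\deg\delta_\alpha$, starting from $y_0=x$. Given $\alpha\ne0$, choose $m>n_\alpha$, truncate as above, and let $\sigma$ multiply each $y_{\alpha'}$ by $\LL^{d(\alpha')}$. By Lemma \ref{framing},
\[
\sigma(y)=\sigma(g)*x*\sigma(g)^{-1}=h*y*h^{-1}.
\]
The element $\bar h=h^{-1}=\sum_{k\ge0}(1-h)^k$ is regular, and $\sigma(y)-y=(h*y-y*h)*\bar h$. Take the term indexed by $\alpha$ and divide by $\LL-1$. Since $h_0=1$, we obtain
\begin{equation}\label{recursion}
[\PP^{d(\alpha)-1}]\,y_\alpha=\sum_{\substack{\alpha_1+\alpha_2+\alpha_3=\alpha\\ \alpha_1\neq0}}\{h_{\alpha_1},y_{\alpha_2}\}*\bar h_{\alpha_3}.
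\end{equation}
The sum is finite, and the inductive hypothesis applies to each $y_{\alpha_2}$. So the right hand side is regular by Theorem \ref{integration}. As $[\PP^{d(\alpha)-1}]$ is a unit of $K$, the element $y_\alpha$ is regular too.

The Euler form is antisymmetric and vanishes on pairs of sheaves supported in dimension at most one. Hence, for $F\in\cF$ and $E\in\cB$, we have $\chi(F,E)=\chi(F,\cO_Y)=h^1(F)$, whatever the class of $E$. Integrating \eqref{recursion} therefore gives
\[
d(\alpha)\int y_\alpha=\Biggl(\ \sum_{\substack{\alpha_1+\alpha_2+\alpha_3=\alpha\\ \alpha_1\neq0}}(-1)^{n_{\alpha_1}+n_{\alpha_3}}\,n_{\alpha_1}W_{\alpha_2}\int h_{\alpha_1}\int\bar h_{\alpha_3}\Biggr)\int x .
\]
The expression in parentheses depends on neither $x$ nor $v$. Dividing it by $d(\alpha)$ defines $W_\alpha$.
\end{proof}

\subsection{Main Identity}
Put $W=\sum_{\alpha}W_\alpha q^\alpha$. It is supported on $\Gamma$ and has constant term $1$, so it is a unit of $\Lambda_\Gamma$. Let $z_w$ be the term of class $w$ in $(\LL-1)1_\cP$.

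\begin{teo}\label{mainidentity}
Each $z_w$ is regular. The series $\Pi(Y)=-\sum_w\bigl(\int z_w\bigr)q^w$ satisfies
\[
\Pi(Y)=W\cdot\DT(Y)\quad\text{in }\Lambda_\Gamma,\qquad\text{and}\qquad\Pi(Y)=\Pi(Y^+).
\]
\end{teo}
\begin{proof}
Let $x_v=[\Hilb_Y(v)\to\fM]$, the map being $Z\mapsto I_Z$. By Lemma \ref{ideals} we have $(\LL-1)1_\cI=\sum_{v\in S}x_v$ and $\int x_v=-\DT_Y(v)$. So \eqref{first} reads
\[
\sum_w z_w=\sum_{v\in S}g*x_v*g^{-1},
\]
with finitely many $v$ contributing to each $w$. Regularity and the first equality now follow from Proposition \ref{conjugation}.

For the second equality, write $z_w=\sum c_i[V_i\to\fM]$ with $c_i\in K$ and $V_i$ varieties. Restriction to the open substack $\fU$ of Proposition \ref{transport} is $K$-linear and leaves $z_w$ unchanged. So we may assume that each $V_i$ maps to $\fU$. Composing with $\fU\cong\fU^+\subset\fM^+$ turns this expression for $z_w$ into one for $z_w^+$. Both $\nu_\fM$ and $\nu_{\fM^+}$ restrict to $\nu_\fU$, so $\int z_w=\int z_w^+$.
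\end{proof}

\subsection{Conclusion}
\begin{proof}[Proof of \eqref{star}]
Write $\Pi=\Pi(Y)=\Pi(Y^+)$. We first check that $\Pi\in\Lambda$. Its support lies in both $S+\Gamma$ and $S^++\Gamma^+$. Since $\cE^+=-\cE$, a class in the support can be written as
\[
(\beta,n)=(\beta_1-\delta,\ n_1+k)=(\beta_2+\delta',\ n_2+k')
\]
with $(\beta_1,n_1)\in S$, $(\beta_2,n_2)\in S^+$, $\delta,\delta'\in\cE$ and $k,k'\ge0$. By Lemma \ref{small}, upper bounds on $A\cdot\beta$ and $n$ leave finitely many choices for $(\beta_1,n_1)$ and $(\beta_2,n_2)$, and hence for $k$. They also leave finitely many for $\delta$, because $\deg\delta\le\deg(\beta_1-\beta_2)$. So the support is small.

Keeping only the terms with $A\cdot\beta=0$ defines a ring endomorphism $(-)_\exc$ of $\Lambda_\Gamma$, which fixes $W$. By Theorem \ref{mainidentity}, $\Pi_\exc=W\cdot\DT_\exc(Y)$, and this is a unit of $\Lambda_\Gamma$. We can now eliminate $W$, and likewise $W^+$:
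\[
\Pi\cdot\DT_\exc(Y)=\Pi_\exc\cdot\DT(Y),\qquad \Pi\cdot\DT_\exc(Y^+)=\Pi_\exc\cdot\DT(Y^+).
\]
Every series here lies in $\Lambda$. Multiply the first identity by $\DT_\exc(Y^+)$ and the second by $\DT_\exc(Y)$. The left hand sides then agree, and cancelling $\Pi_\exc$ gives
\[
\DT_\exc(Y^+)\cdot\DT(Y)=\DT_\exc(Y)\cdot\DT(Y^+).
\]
By Proposition \ref{mirror} we have $\DT_\exc(Y^+)=\DT^\vee_\exc(Y)$ and, on negating curve classes, $\DT_\exc(Y)=\DT^\vee_\exc(Y^+)$. This proves \eqref{star} in the ring $\Lambda$, where every coefficient of a product is a finite sum.
\end{proof}

\end{document}
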